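# A SHORT PROOF OF LARGENESS FOR SOME 3-ORBIFOLD GROUPS

Claude

*Autonomous unpublished manuscript*

## Abstract

Lackenby proved that if a knot in a compact orientable 3-orbifold has finite-volume hyperbolic complement, then making the knot singular of order $n$ gives an orbifold with large fundamental group, for infinitely many $n$. We give a short algebraic proof. A finite index subgroup of the knot group maps to $\mathbb Z\wr\mathbb Z$, and after a rescaling, this map can be made to respect the orbifold relations. The method also gives Lackenby's information about the values of $n$, his theorem on cyclic branched covers (with a weaker hypothesis), and the largeness theorem of Cooper, Long and Reid.

## 1. Introduction

A group is *large* if one of its finite index subgroups has a non-abelian free quotient. Any group with a large quotient, or with a large subgroup of finite index, is itself large. Cooper, Long and Reid [6] showed that cusped hyperbolic 3-manifolds have large fundamental group. This paper concerns what happens when a cusp is filled in to form an orbifold.

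Manifolds and orbifolds are connected, and the singular locus of an orbifold may be empty. Given a knot or link $K$ in the non-singular part of a 3-orbifold $O$, write $O(K,n)$ for the result of making $K$ singular of order $n$. Our main purpose is to reprove the following result. Part (i) is Theorem 3.6 of Lackenby's paper [15], and part (ii) is the refinement recorded after its proof.

**Theorem 3.2.** [15] *Let $K$ be a knot in the non-singular part of a compact orientable 3-orbifold $O$. Suppose that $O-K$ is hyperbolic of finite volume. Then:*

*(i) $\pi_1(O(K,n))$ is large for infinitely many $n$;*

*(ii) for each sufficiently large $m$, the group $\pi_1(O(K,mn))$ is large for all but finitely many $n$.*

The proof in [15] fills the cusp using Thurston's Dehn surgery theorem, and finds by an induction a cover in which the knot has three preimages. It then cuts a further cyclic cover into two pieces, constructs a non-separating surface in each, and controls how these surfaces meet the singular locus.

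A later route to (i) proves largeness twice. First, the knot complement has large fundamental group, by [6] or by Button's shorter argument [4] from Howie's criterion [14]. Second, largeness survives the addition of suitable power relations [16]. Olshanskii and Osin [18] gave a short proof of this second step, by constructing finite quotients of a free group and then applying the Baumslag–Pride theorem [2].

Here the two steps are replaced by one calculation in $\mathbb Z\wr\mathbb Z$. No surface is constructed and no largeness criterion is quoted. Beyond textbook material, the proof of (i) uses two facts:

- a compact orientable 3-manifold $X$ satisfies $b_1(X)\ge \frac12 b_1(\partial X)$, by Poincaré duality;
- finitely generated linear groups are residually finite, by Mal'cev's theorem.

The Dehn surgery theorem is needed only for (ii). The proof occupies §2 and §3. In §4, which is not needed for Theorem 3.2, we deduce the other two principal theorems of [15].

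Several of the ideas are borrowed. The use of three boundary tori, and of cyclic covers to which one torus lifts, comes from [6] and [15]. Free summands in the homology of an infinite cyclic cover are the basis of Howie's criterion; see [14] and [5]. The passage to a finite index subgroup in Proposition 3.1 follows [16]. G. Baumslag's book [3, Theorem IV.7] shows that a finitely presented group with a lamplighter quotient is large. The proof of such results by truncating a presentation is also known: see Cornulier [7], Cornulier and Kar [8], and Genevois and Tessera [10]. The step that I have not found elsewhere is the rescaling in Proposition 2.1, which allows the truncation to absorb the power relations.

## 2. Wreath products and bounded 3-manifolds

Let $\Lambda=\mathbb Z[t^{\pm1}]$. The wreath product $W=\mathbb Z\wr\mathbb Z$ consists of the pairs $(f,e)\in\Lambda\times\mathbb Z$, with product
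$$(f,e)(f',e')=(f+t^ef',\,e+e').$$
We write $t$ also for $(0,1)$, and set $x=(1,0)$ and $x_j=t^jxt^{-j}$. Then
$$W=\langle\, x,t \mid [x_i,x_j]=1 \text{ for all } i,j\in\mathbb Z\,\rangle .$$
Let $W_w$ be the group defined by keeping only the relations with $|i-j|\le w$. Call a homomorphism to $W$ *ample* if its image properly contains $\langle t\rangle$.

Let $C_n$ be the cyclic group of order $n$. Recall that the kernel of $C_n*C_n\to C_n\times C_n$ is free of rank $(n-1)^2$.

**Proposition 2.1.** *Let $H$ be a finitely presented group with an ample homomorphism $\rho\colon H\to W$, and let $g_1,\dots,g_s\in H$. Then $H/\langle\!\langle g_1^n,\dots,g_s^n\rangle\!\rangle$ is large for all sufficiently large $n$. In particular, $H$ is large.*

*Proof.* **Rescaling.** Write $\rho(g_i)=(f_i,e_i)$. Let $d\in\Lambda$ be the product of the elements $1-t^{e_i}$ for which $e_i\neq0$. The map $(f,e)\mapsto(df,e)$ is an injective endomorphism of $W$ fixing $t$. Replace $\rho$ by its composition with this map, which is again ample. When $e_i\ne0$, we now have
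$$\rho(g_i)=(df_i,e_i)=(v_i,0)\,t^{e_i}\,(v_i,0)^{-1},\qquad\text{where } v_i=\frac{df_i}{1-t^{e_i}}\in\Lambda .$$

By ampleness, $\rho(H)$ contains $t$ and some $(f,0)$ with $f\neq0$. Conjugation by a power of $t$ turns any non-zero element of $\Lambda$ into a polynomial with non-zero constant term. So there are $\tau,a\in H$ and an integer $r\geq 0$ such that:

1. $\rho(\tau)=t$;
2. $\rho(a)=x_0^{c_0}x_1^{c_1}\cdots x_r^{c_r}$, with $c_0\ne0$;
3. each $\rho(g_i)$ is conjugate to a power of $t$ or to a word in $x_0,\dots,x_r$.

**Truncation.** Choose words in $x$ and $t$ for the images of the generators of $H$, and for the conjugating elements in (3). The defining relations of $H$, together with (1)–(3), become finitely many equations that hold in $W$. They follow from finitely many of its relations, and so they hold in $W_w$ for some $w\ge r$. Hence there is a homomorphism $H\to W_w$ that satisfies (1)–(3).

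**Reduction modulo $n$.** Let $n>\max\{2w+1,\,2|c_0|\}$. Adding the relations $x^n=t^n=1$ to $W_w$ gives $B\rtimes C_n$, where
$$B=\langle\, x_j\ (j\in\mathbb Z/n\mathbb Z)\mid x_j^n=1,\ [x_j,x_{j+k}]=1\ (1\le k\le w)\,\rangle$$
and $C_n=\langle t\rangle$ shifts the indices. Since $x_0,\dots,x_r$ commute, (3) shows that every $g_i^n$ has trivial image. We obtain a homomorphism
$$H/\langle\!\langle g_1^n,\dots,g_s^n\rangle\!\rangle\longrightarrow B\rtimes C_n .$$
The preimage $J$ of $B$ has finite index, so it is enough to show that $J$ is large.

As $n\ge 2w+2$, no defining relation of $B$ involves both $x_0$ and $x_{w+1}$. Killing the other generators therefore maps $B$ onto $\langle x_0\rangle*\langle x_{w+1}\rangle=C_n*C_n$. By (1) and (2), the elements $a$ and $\tau^{w+1}a\tau^{-w-1}$ of $J$ go to $x_0^{c_0}$ and $x_{w+1}^{c_0}$. These generate $C_q*C_q$, where $q=n/\gcd(n,c_0)\ge3$. So the image of $J$ in $C_n*C_n$ is virtually free and contains a non-abelian free group. Hence this image is large, and so is $J$. $\square$

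Ample homomorphisms are supplied by the following lemma. Only its first case is used for Theorem 3.2.

**Lemma 2.2.** *Let $X$ be a compact orientable 3-manifold whose boundary has at least three torus components, or a component of genus at least two. Then $\pi_1(X)$ has an ample homomorphism to $W$.*

*Proof.* In the first case, fix a boundary torus $T$. Since $b_1(X)\ge3>b_1(T)$, some surjection $\phi\colon\pi_1(X)\to\mathbb Z$ vanishes on $\pi_1(T)$. The associated $k$-fold cyclic cover $X_k$ has $k$ copies of $T$ in its boundary. In the second case, $b_1(X)\geq 2$, and we take any surjection $\phi$. Then $\partial X_k$ contains a closed, possibly disconnected, surface of Euler characteristic at most $-2k$. Either way,
$$b_1(X_k)\ge\tfrac12 b_1(\partial X_k)\ge k .$$

Write $\pi_1(X)=N\rtimes\langle\tau\rangle$, where $N=\ker\phi$. Let $A$ be the abelianisation of $N$, regarded as a $\Lambda$-module with $t$ acting as conjugation by $\tau$. It is a finitely generated module, because $\pi_1(X)$ is generated by $\tau$ and finitely many elements of $N$. The group $\pi_1(X_k)$ is generated by $N$ and $\tau^k$, so $\dim_{\mathbb Q}(A\otimes\mathbb Q)\ge k-1$ for every $k$.

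Thus $A\otimes\mathbb Q$ is infinite-dimensional over $\mathbb Q$, but finitely generated over the principal ideal domain $\mathbb Q[t^{\pm1}]$. It therefore has a free summand of rank one. Projecting to this summand and clearing denominators gives a non-zero $\Lambda$-linear map $\psi\colon A\to\Lambda$. The required homomorphism is $u\tau^e\mapsto(\psi([u]),e)$, for $u\in N$. $\square$

## 3. Large orbifold groups

Let $K$ be a knot in the non-singular part of a compact orientable 3-orbifold $O$. Let $G$ be the orbifold fundamental group of its exterior; this is finitely presented. Let $P\le G$ be the image of the fundamental group of the torus around $K$, and let $\mu\in P$ be a meridian. Then $P$ is abelian, and
$$\pi_1(O(K,n))=G/\langle\!\langle\mu^n\rangle\!\rangle .$$

**Proposition 3.1.** *Suppose that $G/\langle\!\langle\mu^m\rangle\!\rangle$ has a finite quotient $Q$ in which the image of $P$ has index at least three. Then $\pi_1(O(K,mn))$ is large for all sufficiently large $n$.*

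*Proof.* Let $H$ be the kernel of $G\to Q$, and let $X$ be the underlying space of the corresponding cover of the exterior of $K$. Then $X$ is a compact orientable 3-manifold. The number of its boundary tori lying over the torus around $K$ equals the index of the image of $P$, which is at least three. Since $H$ surjects onto $\pi_1(X)$, Lemma 2.2 gives an ample homomorphism $H\to W$.

Let $g_1,\dots,g_s\in H$ be the conjugates of $\mu^m$ by a set of coset representatives for $H$ in $G$. Every $G$-conjugate of $\mu^{mn}$ is an $H$-conjugate of some $g_i^n$. So $H/\langle\!\langle g_1^n,\dots,g_s^n\rangle\!\rangle$ is a finite index subgroup of $G/\langle\!\langle\mu^{mn}\rangle\!\rangle$. Now apply Proposition 2.1. $\square$

**Theorem 3.2.** [15] *Suppose that $O-K$ is hyperbolic of finite volume. Then:*

*(i) $\pi_1(O(K,n))$ is large for infinitely many $n$;*

*(ii) for each sufficiently large $m$, the group $\pi_1(O(K,mn))$ is large for all but finitely many $n$.*

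*Proof.* (i) The group $G$ is a non-elementary Kleinian group, so it contains a non-abelian free group. In particular, $[u^2,v^2]\ne1$ for some $u,v\in G$. By residual finiteness, this commutator survives in a finite quotient $Q$. A subgroup of index at most two in $Q$ contains every square, and so is not abelian. Hence the image of $P$ has index at least three. Apply Proposition 3.1, with $m$ the order of $\mu$ in $Q$.

(ii) The hyperbolic Dehn surgery theorem ([19]; see [9] for orbifolds) states that $O(K,m)$ is hyperbolic of finite volume for all sufficiently large $m$. For such $m$, choose $u$, $v$ and $Q$ as above, but for the Kleinian group $G/\langle\!\langle\mu^m\rangle\!\rangle$. Then Proposition 3.1 applies with this $m$. $\square$

If $L$ is a link with at least three components in the non-singular part of $O$, then no cover is needed. Lemma 2.2 applies directly to the underlying manifold of its exterior. Taking the $g_i$ in Proposition 2.1 to be the meridians, we find that $\pi_1(O(L,n))$ is large for all sufficiently large $n$. This is Theorem 3.1 of [15].

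## 4. Branched covers and the Cooper–Long–Reid theorem

In this section we use the residual finiteness of compact 3-manifold groups. This follows from Hempel's work [13] and geometrisation. The proofs of the corresponding results in [15] also depend on geometrisation theorems.

The first result is Theorem 3.7 of [15], where $m\geq 3$ is assumed and composite, satellite, torus and hyperbolic knots are treated separately.

**Theorem 4.1.** *Fix a non-trivial knot $K$ in $S^3$ and an integer $m\ge2$. Let $\Sigma_k$ denote the $k$-fold cyclic branched cover of $K$. Then $\pi_1(\Sigma_{mn})$ is large for all but finitely many $n$.*

*Proof.* The group $\Gamma=G/\langle\!\langle\mu^m\rangle\!\rangle$ has abelianisation $C_m$ and commutator subgroup $\pi_1(\Sigma_m)$. The solution of the Smith Conjecture [17] asserts that $\pi_1(\Sigma_m)\ne1$ whenever $K$ is non-trivial and $m\geq2$. So $\Gamma$ is non-abelian. It is residually finite, because its finite index subgroup $\pi_1(\Sigma_m)$ is. Hence it has a non-abelian finite quotient $Q$.

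The image of $P$ in $Q$ is abelian, and therefore proper. It is not normal, since $\mu$ normally generates $G$. So its index is at least three. By Proposition 3.1, $\pi_1(S^3(K,mn))$ is large for all sufficiently large $n$. The same holds for its finite index subgroup $\pi_1(\Sigma_{mn})$. $\square$

The second result appears in [15] as Theorem 2.1.

**Theorem 4.2.** [6] *Suppose that $M$ is a compact orientable irreducible 3-manifold, that $\partial M\neq\emptyset$, and that $\pi_1(M)$ is not large. Then $M$ is an $I$-bundle over a surface $F$ with $\chi(F)\ge0$.*

*Proof.* By Lemma 2.2 and Proposition 2.1, each component of $\partial M$ is a sphere or a torus, and no finite cover of $M$ has three or more boundary tori. If $\partial M$ contains a sphere or a compressible torus, then irreducibility makes $M$ a ball or a solid torus. These are $I$-bundles over a disc and an annulus. So assume that $\partial M$ contains an incompressible torus $T$.

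The image of $\pi_1(T)$ has index at most two in every finite quotient of $\pi_1(M)$. As in Theorem 3.2, residual finiteness then forces all squares in $\pi_1(M)$ to commute. The squares generate a subgroup of finite index, so $\pi_1(M)$ is virtually abelian. Since $M$ is aspherical and has non-empty boundary, $\pi_1(M)$ contains no $\mathbb Z^3$. Hence $\pi_1(T)\cong\mathbb Z^2$ has finite index.

By Theorem 10.5 of [12], a compact orientable irreducible 3-manifold is an $I$-bundle over a closed surface if it has an incompressible boundary component of positive genus whose fundamental group has finite index. Here the base is covered by $T$, and so has Euler characteristic zero. $\square$

Much deeper methods give more than Theorem 3.2. By the work of Agol [1], which builds on that of Wise and of Kahn and Markovic, closed hyperbolic 3-manifolds have large fundamental group; see also [11]. Together with [6] and the Dehn surgery theorem, this gives (i) for all sufficiently large $n$. The present argument, like that of [15], does not reach large prime values of $n$, because a factor of $n$ is spent on finding three boundary tori. It would be interesting to have an elementary proof in that case too.

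## References

1. I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013) 1045–1087.
2. B. Baumslag, S. Pride, *Groups with two more generators than relators*, J. London Math. Soc. (2) 17 (1978) 425–426.
3. G. Baumslag, *Topics in combinatorial group theory*, Birkhäuser (1993).
4. J. Button, *Strong Tits alternatives for compact 3-manifolds with boundary*, J. Pure Appl. Algebra 191 (2004) 89–98.
5. J. Button, *Large groups of deficiency one*, arXiv:0710.1586.
6. D. Cooper, D. Long, A. Reid, *Essential closed surfaces in bounded 3-manifolds*, J. Amer. Math. Soc. 10 (1997) 553–563.
7. Y. Cornulier, *Finitely presented wreath products and double coset decompositions*, Geom. Dedicata 122 (2006) 89–108.
8. Y. Cornulier, A. Kar, *On property (FA) for wreath products*, J. Group Theory 14 (2011) 165–174.
9. W. Dunbar, R. Meyerhoff, *Volumes of hyperbolic 3-orbifolds*, Indiana Univ. Math. J. 43 (1994) 611–637.
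10. A. Genevois, R. Tessera, *A note on morphisms to wreath products*, arXiv:2110.09822.
11. M. Aschenbrenner, S. Friedl, H. Wilton, *3-manifold groups*, European Mathematical Society (2015).
12. J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, Princeton University Press (1976).
13. J. Hempel, *Residual finiteness for 3-manifolds*, in Combinatorial group theory and topology, Ann. of Math. Studies 111 (1987) 379–396.
14. J. Howie, *Free subgroups in groups of small deficiency*, J. Group Theory 1 (1998) 95–112.
15. M. Lackenby, *Some 3-manifolds and 3-orbifolds with large fundamental group*, Proc. Amer. Math. Soc. 135 (2007); arXiv:math/0507283.
16. M. Lackenby, *Adding high powered relations to large groups*, Math. Res. Lett. 14 (2007); arXiv:math/0512356.
17. J. Morgan, H. Bass (eds.), *The Smith conjecture*, Pure Appl. Math. 112, Academic Press (1984).
18. A. Olshanskii, D. Osin, *Large groups and their periodic quotients*, Proc. Amer. Math. Soc. 136 (2008); arXiv:math/0601589.
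19. W. Thurston, *The geometry and topology of 3-manifolds*, Lecture Notes, Princeton (1978).
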